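\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{chunk}[equation]{}
\newtheorem*{claim}{Claim}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\tfree}[1]{{#1}^{\operatorname{tf}}}
\newcommand{\fm}{\mathfrak{m}}
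\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[The numerical criterion in higher codimensions]{A short proof of the Wiles--Lenstra--Diamond numerical criterion in higher codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iyengar, Khare, and Manning extended the numerical criterion of Wiles, Lenstra, and Diamond to augmentations of any codimension. We give a short proof of their theorem from textbook commutative algebra. A comparison with one Koszul complex shows that the Wiles defect of a module is the length of an explicit subquotient of it, and a version of Wiebe's theorem for modules decides when this subquotient is zero. The proof needs no Tate resolutions, no change of rings for congruence modules, and no induction on the codimension. It does not assume the criterion in codimension zero.
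\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{se:intro}

The purpose of this paper is to give a direct proof of the main theorem of Iyengar, Khare, and Manning~\cite{IKM}. That theorem compares two lengths attached to a module over an augmented local ring. They agree exactly when the ring is a complete intersection and the module has a free summand of the largest possible rank. The case of an augmentation of codimension zero goes back to Wiles~\cite{Wiles}, Lenstra~\cite{Lenstra}, and Diamond~\cite{Diamond}. The general case can be applied to patched deformation rings, and in \cite{IKM} it leads to integral modularity lifting theorems in positive defect. Our concern is only with the criterion itself.

\subsection*{Commutative algebra results}
Let $\mco$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $k$. For an $\mco$-module $U$, write $\tors(U)$ for its torsion submodule and $\tfree U$ for $U/\tors(U)$. Let $A$ be a noetherian local ring and $\lambda\colon A\to\mco$ a surjective ring homomorphism, with kernel $\fp$, such that $A_\fp$ is regular of dimension $c$. Following \cite{IKM}, for a finitely generated $A$-module $M$ set
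\begin{align*}
\Phi_A &:= \tors(\fp/\fp^2)\,,\\
\Psi_A(M) &:= \Coker\bigl(\tfree{\Ext^c_A(\mco,M)}\lra \tfree{\Ext^c_A(\mco,M/\fp M)}\bigr)\,,\\
\delta_A(M) &:= \mu\cdot\length_\mco\Phi_A-\length_\mco\Psi_A(M)\,,\quad\text{where $\mu:=\rank_{A_\fp}M_\fp$.}
\end{align*}
The last two are the \emph{congruence module} and the \emph{Wiles defect} of $M$. The result we prove is \cite[Theorem~A]{IKM}; in it $e_A(-)$ denotes multiplicity. We do not need $A$ to be complete, or to be an $\mco$-algebra.

\begin{introthm}[Iyengar--Khare--Manning]
\label{th:main}
Assume $\depth_AM\ge c+1$ and $M_\fp\ne0$.
\begin{enumerate}[\quad\rm(1)]
\item The integer $\delta_A(M)$ is non-negative. It is zero if and only if $A$ is a complete intersection and $M\cong A^\mu\oplus W$ for an $A$-module $W$ with $W_\fp=0$.
\item If $\delta_A(M)=0$ and $e_A(M)\le\mu\cdot e_A(A)$, then $M\cong A^\mu$.
\end{enumerate}
\end{introthm}

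The proof has two independent steps. The first is a formula for the defect. One can choose an $M$-regular sequence $\bs x=x_1,\dots,x_c$ in $\fp$ that maps to a basis of $\tfree{(\fp/\fp^2)}$. Below, $N[\fp]$ is the submodule of $N$ annihilated by $\fp$, and $\Fitt$ stands for the zeroth Fitting ideal.

\begin{introthm}
\label{th:intro-formula}
Let $M$ be as in Theorem~\ref{th:main} and $\bs x$ as above. Set $N:=M/\bs xM$, $B:=A/(\bs x)$, and $J:=\Fitt_B(\fp B)$. Then $JN\subseteq N[\fp]$ and
\[
\delta_A(M)=\length_\mco\bigl(N[\fp]/JN\bigr)\,.
\]
\end{introthm}

This is part of Theorem~\ref{th:formula}. The second step, carried out in Section~\ref{se:freeness}, makes no reference to an augmentation.

\begin{introthm}
\label{th:intro-wiebe}
Let $A$ be any noetherian local ring, with residue field $k$. Let $M$ be a nonzero finitely generated $A$-module, $\bs u=u_1,\dots,u_d$ an $M$-regular sequence, and $\fm_R$ the maximal ideal of $R:=A/(\bs u)$. For an integer $r\ge1$ the conditions below are equivalent.
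\begin{enumerate}[\quad\rm(a)]
\item The $k$-vector space $\Fitt_R(\fm_R)\cdot(M/\bs uM)$ has dimension at least $r$.
\item $A$ is a complete intersection of dimension $d$, and $A^r$ is a summand of $M$.
\end{enumerate}
\end{introthm}

Theorem~\ref{th:main} follows on appending to $\bs x$ a lift of a uniformizer of $\mco$, for Nakayama's lemma then turns the equality $JN=N[\fp]$ into condition (a), with $r=\mu$.

\subsection*{Earlier work}
The use of a Fitting ideal to bound the congruence module is in \cite[Appendix]{Wiles}. De Smit, Rubin, and Schoof~\cite{dSRS} base the Wiles--Lenstra criterion on Fitting ideals, and it is pointed out in \cite[\S4]{BIK} and \cite[\S3]{Iyengar} that this criterion can be deduced from Wiebe's theorem~\cite{Wiebe}. Brochard, Iyengar, and Khare also give, in \cite{BIK}, a version of Wiebe's theorem for modules in dimension zero, and a formula close to the case $c=0$ of Theorem~\ref{th:intro-formula}. Theorem~\ref{th:intro-formula} could be deduced from that case and \cite[Theorem~8.2]{IKM}; what we contribute is a direct proof.

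Some further ideas are borrowed. A generator of $\tfree{\Ext^c_A(\mco,\mco)}$ is detected by restriction to a Koszul complex in \cite[Lemma~6.5]{IKM}. For $c=1$ the map $\rho$ of Section~\ref{se:congruence} appears, up to sign, in \cite[\S2]{IKMU}. Free summands are found from the socle, and then lifted, as in \cite[\S9]{IKM}. Quasi-regularity is linked to freeness criteria in work of Brochard~\cite{Brochard}.

\subsection*{Comparison to the literature}
In \cite{IKM}, Theorem~\ref{th:main} is proved by induction on $c$, starting from the criterion for rings in codimension zero, which is quoted from \cite{FKR}. Besides a formula relating $\delta_A(M)$ to $\delta_A(A)$ and a splitting criterion over Gorenstein rings, the induction rests on the following results of that paper:
\begin{enumerate}[\quad\rm(i)]
\item the structure of the algebra $\tfree{\Ext^*_A(\mco,\mco)}$, obtained from derivations of a Tate resolution (Theorem~6.8);
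\item the invariance of congruence modules under change of rings (Theorem~7.4);
\item the invariance of the defect under deformation (Theorem~8.2);
\item an isomorphism criterion proved with Andr\'e--Quillen homology (Lemma~5.10).
\end{enumerate}
The survey \cite[\S3]{Iyengar} describes the same induction; see also \cite{IKM-survey}. Another argument, for $M=A$ Cohen--Macaulay, is given in \cite[\S2]{IKMU}. It too uses (iii), whose proof uses (i) and (ii).

None of (i)--(iv) is used here. In place of (i) we splice $c$ short exact sequences and write down a chain map that sends each basis element to $0$ or $1$. This computes $\Psi_A(M)$ in one step, so (iii) is not needed. The role of (ii) and (iv) is to pass to the image of $A$ in $\End_A(M)$ and back, because an $M$-regular element need not be $A$-regular. Our computation does not ask that $\bs x$ be $A$-regular. When the defect is zero, that property is deduced at the end, from quasi-regularity.

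The results we quote are standard, and are collected in Section~\ref{se:standard}. Wiebe's theorem, which carries much of the content in codimension zero, is proved in full.

\section{Regular sequences and Fitting ideals}
\label{se:standard}

In this section rings are noetherian and local, modules are finitely generated, and $X$ is a nonzero module. Regular sequences lie in the maximal ideal.

\begin{chunk}
\label{ch:perturb}
All maximal $X$-regular sequences in a proper ideal $I$ of a ring $R$ have the same length, $\grade(I,X)$, and this is the least $i$ with $\Ext^i_R(R/I,X)\ne0$; see \cite[Theorem~1.2.5]{BH}. We use the following consequence.

\emph{If $a_1,\dots,a_n$ are in $I$ and $\grade(I,X)\ge n$, then for each $s\ge1$ there is an $X$-regular sequence $a'_1,\dots,a'_n$ with $a'_i\equiv a_i \bmod I^s$.}

Indeed, once $a'_1,\dots,a'_{i-1}$ are chosen, no associated prime of $X/(a'_1,\dots,a'_{i-1})X$ contains $I^s$. By prime avoidance for cosets~\cite[Theorem~124]{Kaplansky}, some element of $a_i+I^s$ lies outside all of these primes.
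\end{chunk}

\begin{chunk}
\label{ch:quasi}
A sequence $\bs u=u_1,\dots,u_d$ in the maximal ideal is $X$-regular if and only if it is \emph{$X$-quasi-regular}: for each $j$, every form $G$ of degree $j$ in $d$ variables with coefficients in $X$ that satisfies $G(\bs u)\in(\bs u)^{j+1}X$ has all its coefficients in $\bs uX$. See \cite[Theorems~16.2 and 16.3]{Matsumura}.
\end{chunk}

\begin{chunk}
\label{ch:comparison}
Complexes are zero in negative degrees, and a complex $Y$ is \emph{acyclic} if $\hh_i(Y)=0$ for $i>0$. The Koszul complex on an $X$-regular sequence, with coefficients in $X$, is acyclic~\cite[Corollary~1.6.14]{BH}. If $P$ is any complex of free modules and $Y$ is acyclic, then each map $\hh_0(P)\to\hh_0(Y)$ is induced by a chain map $P\to Y$, unique up to homotopy~\cite[Theorem~III.6.1]{MacLane}.
\end{chunk}

\begin{chunk}
\label{ch:fitting}
For an $R$-module $U$ with generators $y_1,\dots,y_n$, the ideal $\Fitt_R(U)$ is generated by the determinants of the $n\times n$ matrices $a$ over $R$ with $a\bs y=0$. It is independent of the generators, annihilates $U$, and satisfies $\Fitt_S(S\otimes_RU)=\Fitt_R(U)S$ for each $R$-algebra $S$; see \cite[\S20.2]{Eisenbud}. An $\mco$-module of finite length $l$ has Fitting ideal $(\varpi^l)$.
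\end{chunk}

\begin{chunk}
\label{ch:gorenstein}
By Cohen's theorem the completion of a ring $R$ has the form $Q/I$ with $Q$ regular. The ring $R$ is a \emph{complete intersection} if in some such presentation $I$ is generated by a regular sequence. When $\bs u$ is $R$-regular, $R$ is a complete intersection if and only if $R/(\bs u)$ is one~\cite[Theorem~2.3.4]{BH}. Complete intersections are Gorenstein, and hence Cohen--Macaulay~\cite[Proposition~3.1.20]{BH}.

An artinian Gorenstein ring is self-injective, and its socle is simple, so is contained in every nonzero ideal~\cite[Theorems~3.1.17 and 3.2.10]{BH}. If $R$ is Gorenstein and $X$ is maximal Cohen--Macaulay, then $\Ext^i_R(X,R)=0$ for $i\ge1$; see \cite[Theorems~3.3.7 and 3.3.10]{BH}. By induction on projective dimension, $\Ext^i_R(X,U)=0$ for $i\ge1$ and each $U$ of finite projective dimension.
\end{chunk}

\section{Congruence modules and Koszul complexes}
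\label{se:congruence}

In this section $A$ and $M$ are as in Theorem~\ref{th:main}. We fix a regular sequence, and compute the congruence module and the defect in terms of it.

\begin{chunk}
\label{ch:setup}
For $i<c$ one has $\Ext_A^{i+1}(k,M)=0$, so the exact sequence $0\to\mco\xra{\varpi}\mco\to k\to0$ shows that $\varpi$ acts surjectively on $\Ext^i_A(\mco,M)$. By Nakayama's lemma this module is zero. Thus $\grade(\fp,M)\ge c$. The $\mco$-module $\fp/\fp^2$ has rank $c$, since $A_\fp$ is regular of dimension $c$. Hence \ref{ch:perturb}, with $s=2$, gives an $M$-regular sequence $\bs x=x_1,\dots,x_c$ in $\fp$ that maps to a basis of $\tfree{(\fp/\fp^2)}$. Fix any such $\bs x$ and set
\[
B:=A/(\bs x)\,,\quad \fq:=\fp B\,,\quad J:=\Fitt_B(\fq)\,,\quad N:=M/\bs xM\,,\quad L:=\tfree{(M/\fp M)}\,.
\]
As $N$ has positive depth, \ref{ch:perturb} applied to the maximal ideal, again with $s=2$, gives an $N$-regular element $z\in A$ such that $\lambda(z)$ is a uniformizer.

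The classes of the $x_i$ span a complement to $\Phi_A$ in $\fp/\fp^2$, so
\begin{equation}
\label{eq:cotangent}
\mco\otimes_B\fq=\fq/\fq^2\cong\Phi_A\,.
\end{equation}
This module is torsion, so $\fq_\fp=0$ by Nakayama's lemma; that is, $\bs x$ generates $\fp A_\fp$. Since $\bs x$ is regular on $M_\fp$, the Auslander--Buchsbaum formula shows that $M_\fp$ is free over $A_\fp$. Its rank is $\mu\ge1$, and so $L\cong\mco^\mu$.
\end{chunk}

The next result contains Theorem~\ref{th:intro-formula}.

\begin{theorem}
\label{th:formula}
The restriction $\iota$ of the natural surjection $N\to L$ to $N[\fp]$ fits into an exact sequence of $\mco$-modules
\[
0\lra N[\fp]\xra{\ \iota\ }L\lra\Psi_A(M)\lra0\,.
\]
Moreover $N[\fp]$ is free of rank $\mu$, it contains $JN$, and $\delta_A(M)=\length_\mco(N[\fp]/JN)$.
\end{theorem}

The link with $\Ext$ is provided by the following map.

\begin{chunk}
\label{ch:rho}
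Let $K$ be the Koszul complex on $\bs x$ over $A$; it need not be acyclic. It has a basis of elements $e_S$, of degree $|S|$, for $S\subseteq\{1,\dots,c\}$, and
\[
d(e_S)=\sum_{j\in S}(-1)^{|\{s\in S\,:\,s<j\}|}\,x_j\,e_{S\setminus\{j\}}\,.
\]
Write $e$ for $e_{\{1,\dots,c\}}$. Let $F$ be a free resolution of $\mco$ over $A$, and fix a chain map $\kappa\colon K\to F$ inducing the surjection $B\to\mco$ on $\hh_0$; see \ref{ch:comparison}. For an $A$-module $X$ define
\[
\rho_X\colon\Ext^c_A(\mco,X)\lra(X/\bs xX)[\fp]
\]
by sending the class of a cocycle $\varphi\colon F_c\to X$ to the residue of $\varphi\kappa(e)$. Coboundaries go to zero because $d(e)\in\bs xK$, and the values are annihilated by $\fp$ because the source is. The map $\rho_X$ is $A$-linear and natural in $X$.
\end{chunk}

\begin{lemma}
\label{le:onto}
The maps $\rho_M\colon\Ext^c_A(\mco,M)\to N[\fp]$ and $\rho_\mco\colon\Ext^c_A(\mco,\mco)\to\mco$ are surjective.
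\end{lemma}

\begin{proof}
Both assertions come from one observation.

\begin{claim}
Let $Y$ be an acyclic complex with $Y_c=X$ and $Y_{c+1}=0$. If $\gamma\colon K\to Y$ is a chain map such that $\hh_0(\gamma)\colon B\to\hh_0(Y)$ factors through $B\to\mco$, then the residue of $\gamma(e)$ is in the image of $\rho_X$.
\end{claim}

To see this, lift the map $\mco\to\hh_0(Y)$ to a chain map $\varphi\colon F\to Y$. By \ref{ch:comparison} there is a homotopy $h$ with $\varphi\kappa-\gamma=dh+hd$. Since $Y_{c+1}=0$, the component $\varphi_c\colon F_c\to X$ is a cocycle, and $\varphi\kappa(e)-\gamma(e)=hd(e)$ lies in $\bs xX$. This proves the claim.

Let $m\in M$ represent an element of $N[\fp]$. The complex $Y:=K\otimes_AM$ is acyclic, as $\bs x$ is $M$-regular. The claim, applied to $\gamma(v):=v\otimes m$, shows that the residue of $m$ is in the image of $\rho_M$.

We turn to $\rho_\mco$. For $1\le i\le c$ let $\xi_i\colon\fp\to\tfree{(\fp/\fp^2)}\to\mco$ be the $i$th coordinate for the basis $\bs x$, and set $D_i:=A/\Ker\xi_i$. Then $x_jD_i=0$ for $j\ne i$, and the submodule $\fp/\Ker\xi_i$ of $D_i$ is free over $\mco$ with basis $x_i$. So there are exact sequences
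\[
0\lra\mco\xra{\ x_i\ }D_i\lra\mco\lra0\,.
\]
Set $D_0:=\mco$. Splicing these sequences gives an acyclic complex
\[
Y:=\bigl(0\lra D_0\xra{\ x_1\ }D_1\xra{\ x_2\ }\cdots\xra{\ x_c\ }D_c\lra0\bigr)\,,
\]
with $D_i$ in degree $c-i$ and $\hh_0(Y)=\mco$. For $0\le i\le c$ set $S_i:=\{i+1,\dots,c\}$. Let $\gamma\colon K\to Y$ be the $A$-linear map that sends each $e_{S_i}$ to $1\in D_i$, and every other $e_S$ to $0$.

We check that $\gamma d(e_S)=d\gamma(e_S)$ in $D_i$ when $|S|=c-i+1$ and $1\le i\le c$. If $S$ does not contain $S_i$, both sides are zero. Otherwise $S=\{j\}\cup S_i$ with $j\le i$, and the left side is $x_j\in D_i$. For $j<i$ this is zero, as is $\gamma(e_S)$. For $j=i$ one has $S=S_{i-1}$, and the right side is $x_i$ as well. Thus $\gamma$ is a chain map. As $\gamma(e)=1$, the claim shows that $\rho_\mco$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
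Let $E$ be the residue field of $A_\fp$. It is resolved by $K_\fp$, so
\[
\Ext^c_A(\mco,\mco)_\fp\cong\Ext^c_{A_\fp}(E,E)\cong E\,.
\]
Thus the source of the surjection $\rho_\mco$ has rank one, and $\Ker\rho_\mco$ is its torsion submodule. Since $L\cong\mco^\mu$, it follows that $\rho_L$ induces the second isomorphism in
\[
\tfree{\Ext^c_A(\mco,M/\fp M)}\xra{\ \cong\ }\tfree{\Ext^c_A(\mco,L)}\xra{\ \cong\ }L\,.
\]
The first holds because $M/\fp M\to L$ is a split surjection whose kernel is annihilated by a power of $\varpi$. Hence $\Psi_A(M)$ is the cokernel of the composition
\[
\Ext^c_A(\mco,M)\lra\Ext^c_A(\mco,L)\xra{\ \rho_L\ }L\,.
\]
By naturality this composition is $\iota\rho_M$. As $\rho_M$ is surjective, $\Psi_A(M)\cong\Coker\iota$.

The map $\iota$ becomes bijective on localizing at $\fp$, because $\fp N_\fp=0$. Its source is torsion-free over $\mco$, because $z$ is $N$-regular. So $\iota$ is injective and $N[\fp]\cong\mco^\mu$.

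Finally $J\fq=0$, by \ref{ch:fitting}, so $JN\subseteq N[\fp]$. From \eqref{eq:cotangent} and \ref{ch:fitting} one gets $J\mco=\Fitt_\mco(\Phi_A)$. Therefore $\iota(JN)=JL$ has colength $\mu\cdot\length_\mco\Phi_A$ in $L$, whereas $\iota(N[\fp])$ has colength $\length_\mco\Psi_A(M)$. The difference of these numbers is the length of $N[\fp]/JN$.
\end{proof}

\section{Complete intersections}
\label{se:ci}

The result below is due to Wiebe~\cite{Wiebe}. We include a proof, along classical lines, to keep the paper self-contained; compare \cite[Theorem~2.3.16]{BH}, \cite{dSRS}, and \cite{SS}.

\begin{lemma}
\label{le:wiebe}
A noetherian local ring $(R,\fm_R,k)$ satisfies $\Fitt_R(\fm_R)\ne0$ if and only if it is an artinian complete intersection. In that case $\Fitt_R(\fm_R)$ is the socle of $R$.
\end{lemma}

\begin{proof}
Neither condition is affected by completion, so assume $R=Q/I$ with $Q$ regular local of dimension $n$ and maximal ideal $\fn=(y_1,\dots,y_n)$. Then $\Fitt_R(\fm_R)$ is generated by the residues of the elements $\det a$, where $a$ is an $n\times n$ matrix over $Q$ such that $a\bs y$ has entries in $I$.

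Suppose $\det a\notin I$ for one such $a$. By Krull's intersection theorem $\det a\notin I+\fn^s$ for some $s\ge1$. By \ref{ch:perturb} there is a $Q$-regular sequence $\bs f\equiv a\bs y\bmod\fn^{s+1}$, and we can write $\bs f=a'\bs y$ with $a'\equiv a\bmod\fn^s$. The ring $Q/(\bs f)$ is artinian and Gorenstein. The residue of $\det a'$ lies in its socle, by Cramer's rule, but not in its ideal $(I+\fn^s)/(\bs f)$. That ideal is therefore zero, by \ref{ch:gorenstein}, so
\[
I+\fn^s=(\bs f)\subseteq I+\fn^{s+1}\,.
\]
Nakayama's lemma gives $\fn^s\subseteq I$. Thus $I=(\bs f)$, as required.

Conversely, if $R$ is an artinian complete intersection, we may take $I$ to be generated by a regular sequence $\bs f=a\bs y$ of length $n$. The Koszul complexes on $\bs f$ and $\bs y$ resolve $R$ and $k$ over $Q$, and the exterior powers of $a$ give a chain map between them lifting $R\to k$. Hence the induced map
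\[
k\cong\Ext^n_Q(k,Q)\lra\Ext^n_Q(R,Q)\cong R
\]
sends $1$ to the residue of $\det a$. Its kernel is a quotient of $\Ext^{n-1}_Q(\fm_R,Q)$, which is zero because $\fm_R$ has finite length and $\depth Q=n$. So $\det a\notin I$.

The last assertion holds because $\Fitt_R(\fm_R)$ lies in the socle, which is simple.
\end{proof}

\section{Criteria for freeness}
\label{se:freeness}

We now extend Lemma~\ref{le:wiebe} to modules, and combine the result with Theorem~\ref{th:formula}.

\begin{proof}[Proof of Theorem~\ref{th:intro-wiebe}]
Set $\overline M:=M/\bs uM$.

(b)$\Rightarrow$(a): The sequence $\bs u$ is regular on the summand $A$ of $M$, so $R$ is an artinian complete intersection. As $R^r$ is a summand of $\overline M$, Lemma~\ref{le:wiebe} gives (a).

(a)$\Rightarrow$(b): By Lemma~\ref{le:wiebe}, the ring $R$ is an artinian complete intersection, with socle $\Fitt_R(\fm_R)$. Let $\sigma$ generate the socle, and choose $m_1,\dots,m_r$ in $\overline M$ such that the $\sigma m_i$ are linearly independent over $k$. The map $R^r\to\overline M$ defined by the $m_i$ is injective on the socle of $R^r$, and hence injective. It splits, since $R$ is self-injective. Thus there is a surjection $\pi\colon M\to R^r$, and the annihilator of $\overline M$ in $A$ is $(\bs u)$.

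It follows that $\bs u$ is $A$-regular. Indeed, let $G$ be a form of degree $j$ over $A$ with $G(\bs u)\in(\bs u)^{j+1}$. For each $m\in M$ the form $Gm$ has its coefficients in $\bs uM$, by \ref{ch:quasi}. So the coefficients of $G$ annihilate $\overline M$, and therefore lie in $(\bs u)$. Now apply \ref{ch:quasi} to the module $A$.

By \ref{ch:gorenstein}, then, $A$ is a complete intersection of dimension $d$. The module $M$ is maximal Cohen--Macaulay, for $\bs u$ is $M$-regular. The ideal $(\bs u)$ has finite projective dimension, since the Koszul complex resolves $R$. Hence $\Ext^1_A(M,\bs uA^r)=0$, again by \ref{ch:gorenstein}, and $\pi$ lifts to a map $M\to A^r$. The lift is surjective by Nakayama's lemma, and so it splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We keep the notation of \ref{ch:setup}.

(1) By Theorem~\ref{th:formula} one has $\delta_A(M)\ge0$, with equality if and only if $JN=N[\fp]$.

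Let $\bs u$ be the $M$-regular sequence $\bs x,z$, so that $R=B/zB$ and $\overline M=N/zN$. Since $z$ is a uniformizer in $B/\fq=\mco$, one has $\fm_R=\fq R$ and $\fq\cap zB=z\fq$. Thus $\fm_R\cong R\otimes_B\fq$, and \ref{ch:fitting} gives
\[
\Fitt_R(\fm_R)=JR\,.
\]
Since $z$ is $N$-regular, $N[\fp]\cap zN=zN[\fp]$. Therefore $V:=N[\fp]/zN[\fp]\cong k^\mu$ embeds in $\overline M$, and $J\overline M$ is the image of $JN$ in $V$. Nakayama's lemma now gives
\[
\delta_A(M)=0\iff J\overline M=V\iff\dim_k\bigl(\Fitt_R(\fm_R)\cdot\overline M\bigr)\ge\mu\,.
\]
By Theorem~\ref{th:intro-wiebe} the last condition holds if and only if $A$ is a complete intersection of dimension $c+1$ and $M\cong A^\mu\oplus W$ for some $W$. Here the condition on the dimension is redundant: when $A$ is Cohen--Macaulay, $\dim A=\dim A_\fp+\dim A/\fp=c+1$, by \cite[Corollary~2.1.4]{BH}. Also $W_\fp=0$ in any such decomposition, because $M_\fp$ is free of rank $\mu$. This proves (1).

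(2) Write $M\cong A^\mu\oplus W$ as in (1). If $W\ne0$, then $\depth_AW\ge c+1=\dim A$, so $W$ has the same dimension as $A$. Then $e_A(W)>0$ and
\[
e_A(M)=\mu\cdot e_A(A)+e_A(W)>\mu\cdot e_A(A)\,,
\]
contrary to the hypothesis. Hence $M\cong A^\mu$.
\end{proof}

\end{document}
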